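\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\title{Non-Uniqueness Theorems for Asymptotically Flat Static Manifolds with Constant Mean Curvature Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study uniqueness for asymptotically flat static $3$-manifolds whose boundary consists of a CMC sphere $\Sigma$ and possibly some horizons. This is the setting of the static Minkowski inequality. We show that the Bartnik data of every Euclidean round sphere, and of every coordinate sphere outside the horizon of a positive-mass Schwarzschild manifold, has a continuum of distinct static extensions in which $\Sigma$ is outer-minimizing. Each of them contains two small black holes held in equilibrium without struts. It follows that the Schwarzschild stability condition of Harvie and Wang is the exact threshold for uniqueness in this class.

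We also construct static manifolds of positive mass, without horizons, whose boundary is a connected, non-round, equipotential CMC sphere. Arbitrarily many of these share the same boundary values of the potential and of the mean curvature.
\end{abstract}

\section{Introduction}

A Riemannian $3$-manifold $(M,g)$ and a function $V$, positive in the interior of $M$, form a \textit{static system} if
\begin{equation}\label{static}
\nabla^2V=V\Ric_g,\qquad \Delta_gV=0.
\end{equation}
These are the vacuum Einstein equations for the metric $-V^2dt^2+g$. The model solution is the Schwarzschild system of mass $m$,
\[
g_m=V_m^{-2}dr^2+r^2\sigma^{\mathbb S^2},\qquad V_m=\sqrt{1-2m/r}.
\]

In connection with his quasi-local mass, Bartnik \cite{Bar} asked whether an asymptotically flat static system is determined by the induced metric and the mean curvature of its boundary. The first case to consider is a round metric of radius $r_0$ together with a constant mean curvature $H_0\in(0,2/r_0]$. This data is induced on the sphere $\{r=r_0\}$ in the Schwarzschild manifold of mass
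\begin{equation}\label{m0}
m_0=\frac{r_0}{2}\Big(1-\frac{r_0^2H_0^2}{4}\Big)\ge0.
\end{equation}
That extension is locally unique; see \cite{And,AH,AAEH,El}, and \cite{AH2} for recent work on the local theory. Global uniqueness was proved by Miao \cite{Mi} for $m_0=0$ and by Harvie and Wang \cite{HW,HW2} for $m_0\ge0$, in both cases under a stability hypothesis on the boundary.

In this paper we ask whether such a hypothesis is needed. We work in the setting of McCormick's static Minkowski inequality \cite{Mc}, on which the approach of \cite{HW} is built, and so we allow horizons as additional boundary components. We find that the hypothesis can be neither removed nor weakened.

\subsection{Main Results}

\begin{definition}\label{ext}
A \textbf{static extension} of a sphere $\Sigma$ is a connected, asymptotically flat static system $(M^3,g,V)$ with one end, smooth up to $\partial M=\Sigma\sqcup S$, such that $V>0$ on $M\setminus S$, $V=0$ on $S$, and $V\to1$ at infinity. The set $S$ may be empty, and its components are called \textbf{horizons}.
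\end{definition}

Horizons are totally geodesic. The \textit{Komar mass} of a horizon is $\frac1{4\pi}\int|\nabla V|$. We call $\Sigma$ \textit{outer-minimizing} if $|\Sigma|\le|\partial\Omega\setminus\partial M|$ for every bounded $C^1$ domain $\Omega\subset M$ containing a collar of $\Sigma$.

Suppose that $\Sigma$ has area $4\pi r_0^2$ and constant mean curvature $H_0$. Let $\lambda_1(\Sigma)$ be the lowest eigenvalue of the stability operator $-\Delta_\Sigma-|h|^2-\Ric(\nu,\nu)$ on functions of mean zero. Following \cite[Definition 1.7]{HW}, we call $\Sigma$ \textit{Schwarzschild stable} if
\[
\lambda_1(\Sigma)\ge 6m_0r_0^{-3}.
\]
Theorems 1.9 and 1.11 of \cite{HW} concern a connected, outer-minimizing, Schwarzschild-stable boundary. They show that the extension is Schwarzschild if $\Sigma$ is round and $m_0\geq0$, or if $\Sigma$ is equipotential and $m_0>0$. Our main theorem applies to all of the round data considered there in dimension three.

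\begin{theorem}[Non-Uniqueness of Static Extensions for Constant Bartnik Data]\label{A}
Let $r_0>0$ and $0<H_0\le2/r_0$. For every sufficiently small $\mu>0$ there is a static extension with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ is isometric to the round sphere of radius $r_0$ and has mean curvature $H_0$.
\item $S$ consists of two spheres, each of Komar mass $\mu$.
\item $\Sigma$ is outer-minimizing.
\item As $\mu\to0$, the ADM mass tends to $m_0$ and $\lambda_1(\Sigma)\to6m_0r_0^{-3}$.
\end{enumerate}
In particular, $\Sigma$ is a strictly stable CMC sphere if $H_0<2/r_0$. If $H_0=2/r_0$, then $\Sigma$ is strictly convex.
\end{theorem}

By (b), different values of $\mu$ give different static systems. The construction also applies to the second boundary condition.

\begin{theorem}[Non-Uniqueness of Stable Equipotential CMC Spheres]\label{B}
Let $0<H_0<2/r_0$. Theorem \ref{A} remains true if (a) is replaced by the following: $\Sigma$ has mean curvature $H_0$, $V|_\Sigma=r_0H_0/2$, and $|\Sigma|\to4\pi r_0^2$ as $\mu\to0$.
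\end{theorem}

On the other hand, Schwarzschild stability still forces uniqueness when horizons are allowed (Proposition \ref{rigid}). We therefore know exactly how much stability is required.

\begin{corollary}[Sharpness of Schwarzschild Stability]\label{sharp}
Fix $0<H_0\le2/r_0$ and $\lambda\in\mathbb R$. Consider the outer-minimizing static extensions of the round data $(r_0,H_0)$ that satisfy $\lambda_1(\Sigma)\ge\lambda$. All of them are isometric to the Schwarzschild exterior $\{r\ge r_0\}$ if and only if $\lambda\ge6m_0r_0^{-3}$.
\end{corollary}

The mechanism behind Theorem \ref{A} is that a surface with prescribed Bartnik data repels a nearby mass. At short distances the boundary conditions force the potential to be almost constant along $\Sigma$. A black hole of mass $\mu$ at distance $d$ then feels an image of mass $-\mu$. The repulsion of this image cancels the attraction of the Schwarzschild field when $d$ is of order $\sqrt\mu$.

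This should be compared with the theorem of Bunting and Masood-ul-Alam \cite{BM}, which excludes static equilibria of several black holes, and with its extension to bodies surrounded by photon spheres by Cederbaum and Galloway \cite{CG}. Black holes can be balanced by an external multipole field, as in \cite{GH,AV}, but vacuum solutions with such a field are not asymptotically flat. Here the balancing field is produced by the boundary conditions on $\Sigma$.

For equipotential boundaries, uniqueness also fails without horizons.

\begin{theorem}[Non-Round Equipotential CMC Boundaries]\label{C}
For every integer $j\ge2$ there is an $\varepsilon_j>0$ with the following property. For all $V_0\in(1-\varepsilon_j,1)$ and $H_0>0$, there is a static extension with $M\cong\mathbb R^3\setminus B_1(0)$, $S=\emptyset$ and positive ADM mass, such that
\[
V|_\Sigma=V_0,\qquad H_\Sigma=H_0,\qquad H_0^2|\Sigma|\to16\pi j\quad\text{as }V_0\to1.
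\]
\end{theorem}

The Schwarzschild solution has $H_0^2|\Sigma|=16\pi V_0^2$. Hence the number of static systems with boundary values $(V_0,H_0)$ tends to infinity as $V_0\to1$. In Euclidean space, by contrast, the theorems of Hopf and Alexandrov leave only the round sphere.

\begin{remark}
We do not settle whether round CMC data has a unique static extension \emph{without} horizons when no stability is assumed. Theorem \ref{A} shows that a proof of such a statement must use the absence of horizons, which the static Minkowski inequality does not. The surfaces in Theorem \ref{C} have negative Hawking mass, and we do not claim that they are outer-minimizing.
\end{remark}

\subsection{Outline}
Section 2 recalls Weyl's description of axisymmetric static systems by Euclidean harmonic functions. In Section 3 we solve the boundary equations in the presence of an external field that is small in an $L^p$ norm. This choice of norm matters, because for $m_0>0$ the field of the black holes is not uniformly small on $\Sigma$. In Section 4 we locate the equilibrium by a fixed point argument. Section 5 establishes the geometric properties of $\Sigma$ and completes the proofs of Theorems \ref{A} and \ref{B} and Corollary \ref{sharp}. Theorem \ref{C} is proved in Section 6.

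\section{Preliminaries}

The unit normal $\nu$ of $\Sigma$ points into $M$. We write $\kappa_1,\kappa_2$ for the principal curvatures, $H=\kappa_1+\kappa_2$, and $K$ for the Gauss curvature. In Euclidean space, $D$ is the gradient, $n$ is the outward normal of a surface, and a bar marks its Euclidean geometric quantities. We use cylindrical coordinates $(\rho,z,\phi)$ and put $e=(0,0,1)$ and $x^\perp=(x^1,x^2,0)$. An object is \textit{symmetric} if it is invariant under rotations about the $z$-axis and under $z\mapsto-z$.

\subsection{Surfaces in Static Systems}
Since $R_g=0$, the Gauss equation reads $\Ric(\nu,\nu)=\kappa_1\kappa_2-K$. Together with \eqref{static}, it gives
\begin{align}
\Delta_\Sigma V+H\partial_\nu V&=V(K-\kappa_1\kappa_2),\label{gauss}\\
|h|^2+\Ric(\nu,\nu)&=\tfrac34H^2-K+\tfrac14(\kappa_1-\kappa_2)^2.\label{pot}
\end{align}

\subsection{Weyl Metrics}
For a vector $E$ at the point $x$, set
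\[
Q(E)=2\langle x^\perp,E\rangle E-|E|^2x^\perp,\qquad\text{so that}\quad|Q(E)|=\rho|E|^2.
\]
If $U$ is an axisymmetric harmonic function, then $Q(DU)=D\gamma$ for a function $\gamma$, and
\begin{equation}\label{weyl}
g=e^{-2U}\big(e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\big),\qquad V=e^U
\end{equation}
solves \eqref{static}; see \cite{We}. The function $\gamma$ is locally constant on the axis, and $g$ is smooth across those parts of the axis on which $\gamma=0$. The $g$-flux of $\nabla V$ through an axisymmetric surface equals the Euclidean flux of $DU$.

The Schwarzschild system of mass $\mu$ corresponds to a \textit{rod} of length $2\mu$, centered at a point $p$ of the axis:
\begin{equation}\label{rod}
U_{\mu,p}(x)=-\frac12\int_{-\mu}^{\mu}\frac{dt}{|x-p-te|},\qquad
e^{2\gamma_{\mu,p}-2U_{\mu,p}}=\frac{(r_++r_-+2\mu)^2}{4r_+r_-}\ge1.
\end{equation}
Here $r_\pm=|x-p\mp\mu e|$. For $p=0$, the coordinates are related by $\rho=\sqrt{r(r-2\mu)}\sin\theta$ and $z=(r-\mu)\cos\theta$. Note that $\rho|DU_{\mu,p}|\le\pi/2$.

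We use the equilibrium condition of Geroch and Hartle.

\begin{proposition}[\cite{GH}, Distorted Black Holes]\label{GH}
Suppose that $\hat U=U-U_{\mu,p}$ is harmonic in a neighborhood of the rod and that
\begin{equation}\label{equil}
\hat U(p+\mu e)=\hat U(p-\mu e).
\end{equation}
Then $\gamma$ takes the same value on the axis above and below the rod. If this value is zero, then \eqref{weyl} extends smoothly to a boundary sphere lying over the rod, and this sphere is a horizon of Komar mass $\mu$.
\end{proposition}

If $U$ is harmonic near infinity and $U,\gamma\to0$, then $U=-m|x|^{-1}+O(|x|^{-2})$ and $\gamma=O(|x|^{-2})$. In that case \eqref{weyl} is asymptotically flat with ADM mass $m$.

Now let $\Sigma$ be a surface of revolution, and put $f=U|_\Sigma$ and $E=DU|_\Sigma$. Its meridians have line element $e^{\gamma-f}d\bar s$, and its parallels have radius $\rho e^{-f}$. Consequently
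\begin{align}
\kappa_1&=e^{f-\gamma}\big(\bar\kappa_1+\langle Q(E)-E,n\rangle\big),&
\kappa_2&=e^{f-\gamma}\big(\bar\kappa_2-\langle E,n\rangle\big),\label{kappa}\\
\frac{\Delta_\Sigma V}{V}&=e^{2f-2\gamma}\big(\bar\Delta f+\langle\bar\nabla f,E-Q(E)\rangle\big),&
\frac{\partial_\nu V}V&=e^{f-\gamma}\langle E,n\rangle.\label{lap}
\end{align}
The index $1$ refers to the meridian. Near a pole we also have
\begin{equation}\label{avg}
\bar\kappa_2(\rho)=\int_0^1\bar H(t\rho)\,t\,dt.
\end{equation}

\subsection{Harmonic Extensions}
Fix $\alpha=\frac14$. For a symmetric function $\xi\in C^{1,\alpha}(\mathbb S^2)$, let $\Sigma_\xi=\{e^{\xi(\omega)}\omega:\omega\in\mathbb S^2\}$, and let $\Omega_\xi$ be its exterior. We identify $\Sigma_\xi$ with $\mathbb S^2$. Let $W_{\xi,f}$ be the harmonic function on $\Omega_\xi$ that has boundary value $f$ and tends to zero at infinity.

The map $(\xi,f)\mapsto DW_{\xi,f}|_{\Sigma_\xi}$ is smooth from $C^{1,\alpha}\times C^{1,\alpha}$ to $C^{\alpha}$. To see this, apply a Kelvin transform, pull back to a fixed ball, and use the $C^{1,\alpha}$ theory for equations in divergence form \cite[Section 8.11]{GT}.

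\section{The Boundary Equations}

In Sections 3--5 we scale so that $r_0=1$, and we write
\[
H_0=2a,\qquad0<a\le1,\qquad 2m_0=1-a^2.
\]
The sphere $\{r=1\}$ in the Schwarzschild manifold of mass $m_0$ is a spheroid $\Sigma_{\xi_0}$. The function $U_0=U_{m_0,0}$ is harmonic across it and takes the value $f_0=\log a$ there. Let $\gamma_0$ be the corresponding function in \eqref{weyl}. If $a=1$, then $\xi_0$, $f_0$, $U_0$ and $\gamma_0$ all vanish.

All function spaces below consist of symmetric functions on $\mathbb S^2$. Given
\[
(\xi,f,w)\in W^{2,8}\times W^{2,4}\times L^{16},
\]
put $E=DW_{\xi,f}-wn$ along $\Sigma_\xi$. The term $wn$ will be the field of the black holes. Define $\gamma$ on $\Sigma_\xi$ by integrating $Q(E)$ along meridians, starting from the value $0$ at the north pole. With $\kappa_1,\kappa_2$ given by \eqref{kappa}, set
\begin{align*}
\mathcal H&=\kappa_1+\kappa_2,\\
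\mathcal K&=e^{2f-2\gamma}\big(\bar\Delta f+\langle\bar\nabla f,E-Q(E)\rangle\big)+2ae^{f-\gamma}\langle E,n\rangle+a^2-\tfrac14(\kappa_1-\kappa_2)^2.
\end{align*}
Suppose that $f,E,\gamma$ come from a Weyl metric and that $\mathcal H=2a$. Then $\mathcal K$ is the Gauss curvature of $\Sigma_\xi$, by \eqref{gauss} and \eqref{lap}. Our two boundary value problems are therefore
\begin{align}
\mathcal H&=2a,\quad\mathcal K=1&&(0<a\le1),\tag{R}\label{R}\\
\mathcal H&=2a,\quad f=f_0&&(0<a<1).\tag{E}\label{E}
\end{align}
Both are solved by $(\xi_0,f_0,0)$.

The map $(\mathcal H,\mathcal K)$ is smooth with values in $L^8\times L^4$. Indeed, $W^{2,4}$ embeds compactly in $C^{1,\alpha}$, so $E\in L^{16}$ and $Q(E)\in L^8$. Since $\rho\,d\bar s\,d\phi$ is the area element, $\gamma$ depends smoothly on the data as an element of $C^0$. Thus $\kappa_i\in L^8$ and $(\kappa_1-\kappa_2)^2\in L^4$.

\begin{proposition}[Solvability with a Small External Field]\label{ift}
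For each of \eqref{R} and \eqref{E} there is a smooth map $w\mapsto\mathcal S(w)=(\xi,f)\in W^{2,8}\times W^{2,4}$, defined near $0\in L^{16}$, such that $\mathcal S(0)=(\xi_0,f_0)$ and $(\xi,f,w)$ is a solution.
\end{proposition}

The main point is infinitesimal uniqueness. For Bartnik data this is known \cite{AH,AAEH,El}. We give a direct proof in the present gauge, using an identity that goes back to Israel \cite{Is}.

\begin{proof}
By the implicit function theorem, it suffices to show that the linearization at $(\xi_0,f_0,0)$ is invertible. The unknowns are $(\xi,f)$ for \eqref{R} and $\xi$ for \eqref{E}.

On the background, $f_0$ is constant and $\kappa_1=\kappa_2$. Hence the only second-order term in $\dot{\mathcal H}$ is an elliptic operator applied to $\dot\xi$, and the only one in $\dot{\mathcal K}$ is a positive multiple of $\bar\Delta\dot f$. The other terms are bounded from $C^{1,\alpha}$ to $C^0$, and so are compact. The linearization is thus Fredholm of index zero, and its kernel consists of smooth functions by Schauder theory.

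Let $(\dot\xi,\dot f)$ be in the kernel. The data $(\xi_0+t\dot\xi,f_0+t\dot f,0)$ defines a smooth family of Weyl metrics on exterior domains. It has $\dot H=0$, and either $\dot K=0$ or $\dot f=0$. Let $u$ be the variation of $U$ at a fixed point of $\mathbb R^3$. This is a symmetric harmonic function that vanishes at infinity. A subscript $\ell$ will denote a coefficient in the expansion in Legendre polynomials $P_\ell(\cos\theta)$. By symmetry, only even $\ell$ occur.

\textit{The case $a=1$.} Here $\dot g=-2u\delta$, and so
\[
\dot K=-(\Delta+2)(\dot\xi-u),\qquad\dot H=-(\Delta+2)\dot\xi+2u-2\partial_ru.
\]
The first equation gives $\dot\xi=u$. The second then gives $(\ell+1)(\ell+2)u_\ell=0$, so the kernel is trivial.

\textit{The case $a<1$.} Write $m=m_0$ and $P=|\nabla V|(1-V^2)^{-2}$. Bochner's formula, \eqref{static}, and the identity $\Div(V^{-1}\nabla(1-V^2))=0$ give
\[
\Div\Big(\frac{(1-V^2)^2}{V}\nabla P^{1/2}\Big)
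=\frac{1-V^2}{2V|\nabla V|^{3/2}}\Big(|\nabla^2V|^2-\frac32\big|\nabla|\nabla V|\big|^2\Big).
\]
The right-hand side is non-negative by the refined Kato inequality. At $t=0$ the function $P$ is constant, so the right-hand side vanishes, and therefore so does its $t$-derivative. Thus the variation $y$ of $\log P$ satisfies
\begin{equation}\label{yeq}
\partial_r^2y+\frac{\Delta_{\mathbb S^2}y}{r(r-2m)}=0.
\end{equation}
Since $|\nabla V|=e^{2U-\gamma}|DU|$, we also have the explicit formula
\begin{equation}\label{yform}
y=m^{-1}\partial_r\big(r(r-2m)u\big)-\dot\gamma,
\end{equation}
which shows that $y$ is bounded. By \eqref{yeq}, each $y_\ell^2$ is a convex function of $r$. Being bounded, it is non-increasing.

Let $v$ and $N$ be the variations of $V$ and $\partial_\nu V$ along the moving boundary. The background values of these two quantities are $a$ and $m$. Up to terms of second order, we have on the boundary
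\[
P=\frac{\partial_\nu V}{(1-V^2)^2},\qquad
\partial_\nu\log P=-\frac{V(K-H^2/4)}{\partial_\nu V}+\frac{4V\partial_\nu V}{1-V^2}.
\]
For \eqref{R}, these formulas and \eqref{gauss} give
\[
my=N+2av,\qquad m\,\partial_\nu y=2a(2N+av),\qquad 2aN_\ell=\big(\ell(\ell+1)+2m\big)v_\ell.
\]
For \eqref{E} we have $v=0$, and the first term of $\partial_\nu\log P$ equals $-H$ to first order by \eqref{gauss}. Hence $my=N$ and $m\,\partial_\nu y=2aN$.

In both cases, $\partial_ry_\ell(1)$ is a positive multiple of $y_\ell(1)$. As $y_\ell^2$ is non-increasing, it follows that $y\equiv0$.

On the axis $\dot\gamma=0$, so \eqref{yform} shows that $u=c/(r(r-2m))$ on its upper part. There $u$ agrees with a multiple of $\partial_zU_0$. An axisymmetric harmonic function is determined by its values on a segment of the axis, so $u$ is a multiple of $\partial_zU_0$ everywhere. But $u$ is even in $z$ and $\partial_zU_0$ is odd. Hence $u=0$.

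The deformation is therefore, to first order, that of a graph $r=1+t\zeta$ in the fixed Schwarzschild system, with $\zeta$ symmetric. For \eqref{R} we get $(\Delta+2)\zeta=-\dot K=0$. For \eqref{E} we get $m\zeta=av=0$. In either case $\zeta=0$, and so $(\dot\xi,\dot f)=0$.
\end{proof}

\section{Balancing the Black Holes}

Let $t$ range over a compact interval $I\subset(0,\infty)$, which is chosen in Lemma \ref{force}. Put
\[
d=t\sqrt\mu\quad\text{if }a<1,\qquad d=t\quad\text{if }a=1.
\]
Let $q$ be the north pole of $\Sigma_\xi$, let $p=q+de$, and write $U_\pm=U_{\mu,\pm p}$. We define
\[
G=-U_+-U_-+W_{\xi,(U_++U_-)|_{\Sigma_\xi}},\qquad w_{\xi,t}=\partial_nG|_{\Sigma_\xi},\qquad U=W_{\xi,f}-G.
\]
Since $G$ vanishes on $\Sigma_\xi$, we have $U=f$ and $DU=DW_{\xi,f}-w_{\xi,t}\,n$ there, as in Section 3.

From now on, $\xi$ lies in a small $C^{1,\alpha}$ ball about $\xi_0$. Constants are independent of $\xi$, $t$ and $\mu$, and $o(1)$ refers to $\mu\to0$. For small $\mu$, the distance from $p$ to $\Sigma_\xi$ is at least $3d/4$.

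\begin{lemma}\label{green}
Let $x\in\overline{\Omega_\xi}$ satisfy $z\ge0$ and $R:=|x-p|\ge d/4$. Then
\begin{equation}\label{Gest}
|DG(x)|\le C\mu R^{-2},\qquad[DG]_{\alpha;\,B_{R/4}(x)\cap\Omega_\xi}\le C\mu R^{-2-\alpha}.
\end{equation}
In particular, $\|w_{\xi,t}\|_{L^{16}}\le C\mu d^{-15/8}=o(1)$.
\end{lemma}

\begin{proof}
By the maximum principle, $0\le G\le-U_+-U_-$. On $B_{R/2}(x)$ this is at most $C\mu/R$. Since $G=0$ on $\Sigma_\xi$, the rescaled interior and boundary $C^{1,\alpha}$ estimates give \eqref{Gest}. The last assertion follows by integrating over $\Sigma_\xi$.
\end{proof}

Set $\hat U=U-U_+$ and
\[
F(\xi,f,t)=\frac{\hat U(p+\mu e)-\hat U(p-\mu e)}{2\mu}.
\]
By symmetry, both rods satisfy \eqref{equil} exactly when $F=0$. By Proposition \ref{ift} and Lemma \ref{green}, there are numbers $\eta_\mu\to0$ such that $\mathcal S(w_{\xi,t})$ always lies within $\eta_\mu$ of $(\xi_0,f_0)$ in $C^{1,\alpha}\times C^{1,\alpha}$.

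\begin{lemma}[The Force on a Black Hole]\label{force}
The interval $I$ can be chosen so that the following holds for small $\mu$. If $\|\xi-\xi_0\|_{C^{1,\alpha}}\le\eta_\mu$, then $F(\mathcal S(w_{\xi,t}),t)$ is negative at the left endpoint of $I$ and positive at the right endpoint.
\end{lemma}

\begin{proof}
Write $(\xi',f')=\mathcal S(w_{\xi,t})$. In this proof $p$, $q$, $G$ and $U$ are those of $(\xi',f',t)$. We argue along an arbitrary sequence $\mu\to0$ with $t$ fixed, which gives uniformity in $\xi$.

\textit{The case $a<1$.} We have $\hat U=W_{\xi',f'}+A-G_-$. Here $A$ is the harmonic extension of the boundary values of $-U_+$, and $G_-$ is the part of $G$ due to the lower rod. Along the upper rod $|DG_-|\le C\mu$, and
\[
\partial_zW_{\xi',f'}\to\partial_r\log V_{m_0}\big|_{r=1}=m_0a^{-2}.
\]

Next consider the harmonic functions $x\mapsto\mu^{-1}d\,A(q+d\,x)$. They are uniformly bounded by the maximum principle. Their domains converge locally in $C^{1,\alpha}$ to $\{z>0\}$, and their boundary values converge to $|x-e|^{-1}$. They therefore converge to the unique bounded harmonic extension of this function, which is $|x+e|^{-1}$. Its $z$-derivative at $e$ is $-\frac14$. Since $F$ is the mean of $\partial_z\hat U$ over the rod,
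\[
F\to\frac{m_0}{a^2}-\frac1{4t^2}.
\]
We take $I=[t_0/2,2t_0]$ with $t_0=a/(2\sqrt{m_0})$.

\textit{The case $a=1$.} Put $b=1+t$. Now $w_{\xi,t}/\mu$ converges uniformly. By the differentiability of $\mathcal S$, the pair $(\xi',f')/\mu$ converges as well. Hence $U/\mu$ converges to a function
\[
u=-|x-be|^{-1}-|x+be|^{-1}+\tilde u,
\]
where $\tilde u$ is harmonic outside the unit ball and vanishes at infinity. Linearizing $\mathcal K=1$ gives $\Delta_{\mathbb S^2}u+2\partial_ru=0$ on the unit sphere. Expanding in Legendre polynomials, we find
\[
\tilde u=2\sum_{\ell\text{ even}}\frac{\ell(\ell-1)}{(\ell+1)(\ell+2)}\,(br)^{-\ell-1}P_\ell(\cos\theta).
\]
It follows that
\[
\frac F\mu\to\frac1{4b^2}-2\sum_{\ell\text{ even}}\frac{\ell(\ell-1)}{\ell+2}\,b^{-2\ell-3}.
\]
This expression tends to $-\infty$ as $b\searrow1$ and is positive for large $b$. We choose $I$ accordingly.
\end{proof}

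\begin{theorem}[Existence of an Equilibrium]\label{exist}
For each of \eqref{R} and \eqref{E} and all small $\mu>0$, there are smooth $\xi,f$ and $t\in I$ such that $(\xi,f)=\mathcal S(w_{\xi,t})$ and $F(\xi,f,t)=0$. The Weyl metric of $U$ is a static extension of $\Sigma_\xi$ with two horizons of Komar mass $\mu$, and $H=2a$ on $\Sigma_\xi$. In case \eqref{R}, $\Sigma_\xi$ is a round unit sphere. In case \eqref{E}, $V=a$ on $\Sigma_\xi$.
\end{theorem}

\begin{proof}
Let $\pi:\mathbb R\to I$ be the nearest-point projection. On the closed convex set $\{\|\xi-\xi_0\|_{C^{1,\alpha}}\le\eta_\mu\}\times I$, consider the map
\[
(\xi,t)\mapsto\big(\xi',\ \pi(t-F(\xi',f',t))\big),\qquad(\xi',f')=\mathcal S(w_{\xi,t}).
\]
It is continuous and maps this set into itself. Its image is precompact because $\xi'$ is bounded in $W^{2,8}$. By Schauder's theorem there is a fixed point. Lemma \ref{force} shows that its $t$-coordinate is not an endpoint of $I$, and so $F=0$.

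At the fixed point, $E$ and $\bar\nabla\gamma$ are of class $C^\alpha$. Suppose inductively that they are of class $C^{k,\alpha}$ and that $\xi,f\in C^{k+1,\alpha}$. The equation $\mathcal H=2a$ gives $\bar H\in C^{k,\alpha}$, so $\xi\in C^{k+2,\alpha}$. By \eqref{avg}, both principal curvatures are of class $C^{k,\alpha}$. The equation $\mathcal K=1$, or $f=f_0$, then gives $f\in C^{k+2,\alpha}$. Since $U$ is harmonic near $\Sigma_\xi$ in $\Omega_\xi$, we get $E,\bar\nabla\gamma\in C^{k+1,\alpha}$. Thus $\Sigma_\xi$ is smooth, and $U$ is smooth up to it.

The meridional section of $\Omega_\xi$ is simply connected, so $\gamma$ extends to a potential for $Q(DU)$. This potential vanishes on the axis between $\Sigma_\xi$ and the rods. By Proposition \ref{GH}, it also vanishes on the axis beyond the rods, and each rod gives a horizon. In particular $\gamma\to0$ at infinity, and \eqref{weyl} is a static extension. In case \eqref{R}, $\Sigma_\xi$ is a smooth sphere with $K=1$, and so it is round.
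\end{proof}

\section{Stability and the Outer-Minimizing Property}

Let $\Sigma=\Sigma_\xi$ be given by Theorem \ref{exist}. Applying the $C^{1,\alpha}$ estimates to $W_{\xi,f}-U_0$ gives
\begin{equation}\label{West}
|DW_{\xi,f}-DU_0|\le o(1)|x|^{-2}\quad\text{on }\overline{\Omega_\xi}.
\end{equation}
By \eqref{Gest}, $E$ is uniformly bounded on $\Sigma$. Hence so is $\bar H$, and by \eqref{avg} so are $\bar\kappa_1$ and $\bar\kappa_2$.

\subsection{Outer-Minimizing Boundaries}

\begin{proposition}\label{outer}
For small $\mu$, the surface $\Sigma$ is outer-minimizing.
\end{proposition}

\begin{proof}
Put $\Phi=\gamma-2U$. By \eqref{weyl}, the $g$-area element of a surface is at least $e^\Phi|n'|$ times its Euclidean area element, where $n'$ is the meridional component of $n$. Equality holds for surfaces of revolution. It therefore suffices to find a bounded, piecewise Lipschitz, meridional vector field $X$ on $\overline{\Omega_\xi}$ such that
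\begin{equation}\label{calib}
|X|\le e^\Phi,\qquad X=e^\Phi n\ \text{ on }\Sigma,\qquad\Div X\ge0.
\end{equation}
The last condition is understood in the Euclidean, distributional sense. The divergence theorem then gives the result, since a bounded field has no flux through the rods. All constructions below are symmetric, and we state the estimates for $z\ge0$.

\textit{Step 1: removing the singularity of the weight.} Let $\Phi_+=\gamma_{\mu,p}-2U_+$, which is non-negative by \eqref{rod}. Choose a cut-off function $0\le\chi\le1$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$, and set
\[
\hat\Phi=\Phi-\chi(|x-p|/d)\,\Phi_+\le\Phi.
\]
Then $\hat\Phi=\Phi$ near $\Sigma$. With $\Phi_0=\gamma_0-2U_0$, we claim that
\begin{equation}\label{Phiest}
|D\hat\Phi-D\Phi_0|\le o(1)|x|^{-2}+C\mu(d+|x-p|)^{-2}.
\end{equation}
For $|x-p|\ge d/4$, this follows from $D\Phi=Q(DU)-2DU$ together with \eqref{rod}, \eqref{Gest} and \eqref{West}. For $|x-p|\le d/4$, both $|D\hat U|$ and $|D\Phi_0|$ are at most $C\mu d^{-2}$. (If $a<1$, then $\mu d^{-2}$ is comparable to $1$. If $a=1$, then $\hat U=O(\mu)$ and $\Phi_0=0$.) Since $\rho|DU_+|\le\pi/2$, we also have $|Q(DU)-Q(DU_+)|\le C|D\hat U|$ there. This proves \eqref{Phiest}.

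\textit{Step 2: the field near $\Sigma$.} Put $\delta=\mu^{1/3}$ and $\tau=\mu^{7/12}$, so that
\begin{equation}\label{scales}
\mu/\delta^2\to0,\qquad\tau/d\to0,\qquad\delta^2/\tau\to0.
\end{equation}
Define a tangent field on $\Sigma$ by
\[
T(y)=\sum_\pm\frac{\delta^2(y\mp q)^\top}{\delta^2+|y\mp q|^2}.
\]
Since $\Sigma$ has bounded curvature, direct computation gives $|T|\le\delta$, $|DT|\le C$, and
\begin{equation}\label{divT}
\overline{\Div}_\Sigma T\ge\sum_\pm\frac{2\delta^4}{(\delta^2+|y\mp q|^2)^2}-C\delta.
\end{equation}

Write points near $\Sigma$ as $sy$, with $y\in\Sigma$ and $1\le s\le s_0\le2$. Extend $n$ and $T$ so that they do not depend on $s$. For a constant $L$, let $\beta(s)=L\min\{1,(s-1)/\tau\}$ and
\[
X_1=e^{\hat\Phi}\Big(\sqrt{1-\beta^2|T|^2}\;n+\beta T\Big).
\]
We have $\Div n=\bar H/s$ and $\Div(\beta T)=\beta s^{-1}\overline{\Div}_\Sigma T+O(L\delta)$. The gradient of the square root is $O(L^2\delta^2/\tau+L^2\delta)$. Moreover, \eqref{kappa} gives
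\[
\bar H+\partial_n\hat\Phi=2ae^{\gamma-f}\ge c_0\quad\text{on }\Sigma
\]
for a fixed $c_0>0$. Thus, for fixed $L$,
\begin{equation}\label{divX}
e^{-\hat\Phi}\Div X_1\ge c_0-C(s-1)-|D\hat\Phi(sy)-D\hat\Phi(y)|+\beta s^{-1}\overline{\Div}_\Sigma T-o(1).
\end{equation}

There are three cases.
\begin{itemize}
\item If $|y-q|\ge\delta$, the difference of gradients is at most $C(s-1)+o(1)$, by \eqref{Phiest} and \eqref{scales}.
\item If $s-1\le\tau$, the difference is $o(1)$, by \eqref{West}, \eqref{scales} and the H\"older estimate in \eqref{Gest}.
\item Otherwise, the difference is at most $C$ by \eqref{Phiest}. In this case $\beta=L$, and the next term in \eqref{divX} is at least $L/4-o(1)$ by \eqref{divT}.
\end{itemize}
We fix $s_0$ close to $1$ and $L$ large, independently of $\mu$. Then $\Div X_1>0$ for small $\mu$.

\textit{Step 3: the field far from $\Sigma$.} Let $r$ be the background Schwarzschild coordinate, and let $n_0$ be the Euclidean unit normal of its level sets. Fix $r_1>1$ such that, for small $\mu$, the region between $\Sigma$ and $\{r=r_1\}$ lies in the collar of Step 2.

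Coordinate spheres have mean curvature $2V_{m_0}/r$, so $\Div n_0+\langle D\Phi_0,n_0\rangle\ge c/|x|$. By \eqref{Phiest}, the field $X_2=e^{\hat\Phi}n_0$ has positive divergence on $\{r\ge r_1\}$ for small $\mu$.

Let $X=X_1$ on $\{r<r_1\}$ and $X=X_2$ on $\{r>r_1\}$. Along the interface $\langle X_2-X_1,n_0\rangle\ge0$, because $|X_1|=e^{\hat\Phi}$. Hence $X$ satisfies \eqref{calib}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The boundary conditions and (b) are part of Theorem \ref{exist}, and (c) is Proposition \ref{outer}. The ADM mass tends to $m_0$ by \eqref{Gest} and \eqref{West}.

As $\mu\to0$, we have $(\xi,f,w)\to(\xi_0,f_0,0)$ in $W^{2,8}\times W^{2,4}\times L^{16}$. Hence the induced metric converges uniformly to the round one, $K\to1$ in $L^4$, and $\kappa_1-\kappa_2\to0$ in $L^8$. By \eqref{pot}, the potential of the stability operator tends to $3a^2-1$ in $L^4$. The Sobolev inequality then gives
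\[
\lambda_1(\Sigma)\to2-(3a^2-1)=6m_0.
\]

Finally, if $a=1$, then $E\to0$ uniformly. So $\bar H\to2$ uniformly, and $\kappa_1,\kappa_2\to1$ uniformly by \eqref{avg} and \eqref{kappa}.
\end{proof}

\subsection{The Stability Threshold}
We now check that the uniqueness theorems of \cite{HW} persist when horizons are allowed. The boundary analysis is that of \cite[Section 5]{HW}, and the gluing is in the spirit of \cite{CG}.

\begin{proposition}\label{rigid}
Consider a static extension in which $\Sigma$ has area $4\pi$, has constant mean curvature $2a\in(0,2]$, and is Schwarzschild stable. If $\Sigma$ is round or equipotential, then $S=\emptyset$, and $(M,g)$ is the exterior $\{r\ge1\}$ in the Schwarzschild manifold of mass $m_0$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.1]{HW}, a Schwarzschild-stable CMC sphere in a scalar-flat $3$-manifold is totally umbilical. The Codazzi equation and \eqref{static} then show that $\partial_\nu V-aV$ is constant. If $\Sigma$ is equipotential, it follows from \eqref{gauss} that $K$ is constant. So $\Sigma$ is round in either case.

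Now \eqref{gauss} says that $\Delta_\Sigma V+(3a^2-1)V$ is constant. If $a<1$, this forces $V$ to be constant on $\Sigma$, with $\partial_\nu V=m_0V/a$. Up to a factor in $V$, this is the Cauchy data of the Schwarzschild region $\{2m_0\le r\le1\}$. If $a=1$, then $V=c+\varphi$ and $\partial_\nu V=\varphi$ for a first spherical harmonic $\varphi$. This is the Cauchy data of a positive affine function on the unit ball.

Attach the corresponding region to $M$ along $\Sigma$. The result is a $C^{1,1}$ solution of \eqref{static}, which is analytic in harmonic coordinates by elliptic regularity; cf.\ \cite{DK}.

If $a<1$, the boundary of the glued manifold consists of horizons. By \cite{BM}, an asymptotically flat static system with such a boundary is the Schwarzschild exterior of a single horizon.

If $a=1$, the glued metric is flat by analyticity. Then $\nabla V$ is parallel and $V$ is bounded, so $V\equiv1$ and $S=\emptyset$. The glued manifold is complete, flat and asymptotically flat, and hence is $\mathbb R^3$.
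\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
For $\lambda\ge6m_0r_0^{-3}$, apply Proposition \ref{rigid}. For smaller $\lambda$, apply Theorem \ref{A} with $\mu$ small.
\end{proof}

\section{Equipotential CMC Spheres without Horizons}

In this section we prove Theorem \ref{C}. The boundary will be a chain of $j$ nearly round spheres joined by small necks. Butscher and Mazzeo \cite{BuM} constructed CMC chains of this kind in a given curved background. Here the background is generated by the chain itself.

Describe a surface of revolution by its profile $(\rho,z)(s)$, parametrized by arc length from the north pole:
\begin{equation}\label{ode}
\rho'=\cos\vartheta,\qquad z'=-\sin\vartheta,\qquad\vartheta'+\frac{\sin\vartheta}\rho=\bar H=2+\varepsilon k(s).
\end{equation}
For a closed surface, let $u$ be the exterior harmonic function that equals $1$ on the surface and tends to $0$ at infinity. Let $\psi=|Du|$ on the surface, and take $U=-\varepsilon u$. Then $V=e^{-\varepsilon}$ and $E=\varepsilon\psi n$ there. By \eqref{kappa}, the equation $H=2e^{-\varepsilon}$ is equivalent to
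\begin{equation}\label{fix}
k=2\psi+\frac2\varepsilon(e^\gamma-1)-\varepsilon\psi^2\rho\sin\vartheta,\qquad
\gamma(s)=-\varepsilon^2\int_0^s\psi^2\rho\rho'.
\end{equation}

The following classical bound, cf.\ \cite{PP}, does not depend on the size of the necks.

\begin{lemma}\label{psi}
On a closed, connected, embedded $C^{2,\alpha}$ surface, $\max\psi\le\frac12\max\bar H$.
\end{lemma}

\begin{proof}
The function $|Du|^{1/2}$ is subharmonic by the refined Kato inequality. Hence $|Du|^{1/2}\le(\max\psi)^{1/2}u$, with equality at a maximum point of $\psi$. Compare the normal derivatives at that point, using $\partial_n|Du|=-\bar H\psi$.
\end{proof}

Let $B_0$ be the union of $j$ unit balls, centered on the axis, each tangent to the next. Its profile has $\rho_0(s)=|\sin s|$ for $0\le s\le j\pi$. Let $u_0$ and $\psi_0$ be the corresponding functions. Comparison with the potential of a single ball gives $\psi_0\le1$.

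\begin{lemma}\label{sign}
For each integer $1\le i\le j/2$, the number $I_i=\int_0^{i\pi}2\psi_0\rho_0\rho_0'\,ds$ is positive.
\end{lemma}

\begin{proof}
Let $x\mapsto x^*$ be the reflection in the equatorial plane of the $i$-th ball from the top. Since $2i-1<j$, it maps the part of $B_0$ above this plane onto a proper subset of the part below. By the maximum principle, $u_0(x)>u_0(x^*)$ at all exterior points below the plane.

Both functions equal $1$ on the lower hemisphere of the $i$-th ball. The Hopf lemma gives $\psi_0(x)<\psi_0(x^*)$ there, away from the equator and the pole. Therefore $\int_{(i-1)\pi}^{i\pi}\psi_0\sin s\cos s\,ds>0$, and the claim follows by summation.
\end{proof}

Put $\ell_j=j\pi/2+1$ and $\eta=\frac14\min I_i$, and define the convex set
\[
\mathcal C=\big\{k\in C^0[0,\ell_j]:\ |k|\le3,\ \|k-2\psi_0\|_{L^1}\le\eta\big\}.
\]
For $k\in\mathcal C$, we solve \eqref{ode} with $\rho=z=\vartheta=0$ at $s=0$. Near $s=0$ this is done by the contraction principle, applied to $\rho\sin\vartheta=\int_0^s\bar H\rho\rho'$. The solution is unique and depends continuously on $k$.

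\begin{lemma}\label{chain}
For small $\varepsilon>0$ and all $k\in\mathcal C$, the solution exists up to the $j$-th zero $s_*$ of $\rho'$. These zeros are simple, and $\rho>0$ and $z'<0$ on $(0,s_*]$. As $\varepsilon\to0$, we have $s_*\to j\pi/2$, and the profile converges uniformly to that of $B_0$. The convergence is uniform in $k$, and it is in $C^2$ away from the points of tangency.
\end{lemma}

\begin{proof}
The flux $\mathcal F=\rho\sin\vartheta-\rho^2$ satisfies
\[
\mathcal F'=\varepsilon k\rho\rho',\qquad\sin\vartheta=\rho+\frac{\mathcal F}\rho,\qquad\vartheta'=1+\varepsilon k-\frac{\mathcal F}{\rho^2}.
\]
In particular $\mathcal F=O(\varepsilon)$, and $\mathcal F=O(\varepsilon\rho^2)$ near the north pole. Fix a small $\delta>0$. Near the north pole and on $\{\rho\ge\delta\}$, the profile converges in $C^2$ to arcs of unit circles centered on the axis.

Suppose inductively that the profile follows $B_0$ until it enters $\{\rho\le\delta\}$ near $s=i\pi$, where $i\le j/2$. At that moment
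\[
\mathcal F/\varepsilon\ge I_i-\eta-C\delta^2-o(1)\ge2\eta.
\]
On an arc in $\{\rho\le\delta\}$ along which $\rho$ is monotone, $\mathcal F$ changes by at most $2\varepsilon\delta^2$. So $\mathcal F\ge\eta\varepsilon$ on the next two such arcs. There $\sin\vartheta>0$ and $\rho\ge\mathcal F\ge\eta\varepsilon$.

On these arcs, wherever $\sin\vartheta\ge\frac12$ we have $\rho\le3\mathcal F$, and hence $\vartheta'\le-c/\varepsilon$. Everywhere else $|\rho'|\ge\frac12$. Therefore $\rho$ decreases until $\vartheta=5\pi/6$. Then $\vartheta$ decreases to $\pi/6$ within length $O(\varepsilon)$, and after that $\rho$ increases back to $\delta$. This passage has length $O(\delta)$ and contains exactly one zero of $\rho'$, which is simple.

This completes the induction. The zeros of $\rho'$ alternate between equators and necks. Letting $\varepsilon\to0$ and then $\delta\to0$ gives the convergence.
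\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $k\in\mathcal C$, reflect the profile on $[0,s_*]$ in the horizontal plane through its endpoint. This gives an embedded $C^2$ sphere $\Sigma_k$, which depends continuously on $k$. Let $\mathcal Tk$ be the right-hand side of \eqref{fix}, computed on $\Sigma_k$ and restricted to $[0,\ell_j]$.

For fixed $\varepsilon$, the proof of Lemma \ref{chain} bounds the curvature of $\Sigma_k$ uniformly in $k$. It also bounds $\rho$ and $-z'$ from below away from the poles. So these surfaces are uniformly embedded, and the $C^{1,\alpha}$ estimates for $u$ give $[\mathcal Tk]_\alpha\le\Lambda$ for all $k\in\mathcal C$, with $\Lambda=\Lambda(\varepsilon)$. They also show that $\mathcal T$ is continuous in $C^0$. After increasing $\Lambda$ if necessary, the compact convex set
\[
\mathcal C_\Lambda=\{k\in\mathcal C:[k]_\alpha\le\Lambda\}
\]
is non-empty.

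For $k\in\mathcal C_\Lambda$, the surface $\Sigma_k$ is of class $C^{2,\alpha}$, and Lemma \ref{psi} gives $\psi\le1+\frac32\varepsilon$. Hence $\mathcal Tk=2\psi+O(\varepsilon)$, with a constant independent of $\Lambda$. In particular $|\mathcal Tk|\le3$.

As $\varepsilon\to0$, any limit of the functions $u$ is a bounded harmonic function outside $B_0$ that vanishes at infinity. It has boundary value $1$ except possibly at the finitely many points of tangency, and so it equals $u_0$. The boundary estimates then give $\psi\to\psi_0$ locally uniformly away from these points. Since $\psi$ is bounded, $\|\mathcal Tk-2\psi_0\|_{L^1}\to0$ uniformly in $k$.

Thus $\mathcal T$ maps $\mathcal C_\Lambda$ into itself for small $\varepsilon$, and Schauder's theorem gives a solution of \eqref{fix}. By reflection symmetry, the equation holds on all of $\Sigma_k$. The surface is smooth by the bootstrap argument in the proof of Theorem \ref{exist}.

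The function $\gamma$ vanishes at both poles, and hence on the whole exterior axis. So the Weyl metric of $U=-\varepsilon u$ is a static extension without horizons. Its mass is $\varepsilon$ times the Euclidean capacity of $\Sigma_k$, which is positive. On the boundary $V=e^{-\varepsilon}$ and $H=2e^{-\varepsilon}$, and the area tends to $4\pi j$. It remains to take $\varepsilon=-\log V_0$ and to rescale $g$ so that $H=H_0$.
\end{proof}

\end{document}
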